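\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\ddd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\al}{\mathfrak a}
\newcommand{\pp}{\mathrm p}

\title{The extension problem for Nijenhuis operators\\ and left-symmetric algebras on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An operator field $R$ on an $n$-dimensional manifold is a \textbf{Nijenhuis operator} if
$$
[Rv,Rw]-R[Rv,w]-R[v,Rw]+R^2[v,w]=0
$$
for all vector fields $v,w$. All objects below are $C^\infty$ unless they are said to be analytic. One of the basic questions of the Nijenhuis geometry programme \cite{bkm, problems} is what restrictions compactness puts on such an operator. We study this question for germs.

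The germ of $R$ at a point $\pp$ has a \textbf{closed extension} if it is isomorphic to a germ of a Nijenhuis operator on a closed manifold. It has a \textbf{compactly supported extension} if it is isomorphic to a germ of a Nijenhuis operator with compact support in $\RR^n$. In the second case the germ occurs on every $n$-manifold.

\textbf{The extension problem} asks whether a locally given Nijenhuis operator has an extension with compact support. It was raised by Bolsinov, Matveev, Miranda and Tabachnikov (\cite{bmmt}, Section 5, the discussion preceding Problem 5.12). Non-real eigenvalues are an obstruction, even on closed manifolds:

\begin{theor}\label{complex} {\rm(\cite{bkm}, Theorem 6.1)}
If a Nijenhuis operator on a closed connected manifold has a non-real eigenvalue at one point, then it has this eigenvalue, with the same multiplicity, at every point.
\end{theor}

So the problem concerns operators with real eigenvalues. It is noted in \cite{bmmt} that the answer is positive for semisimple operators with real eigenvalues and for the Jordan block $\left(\begin{smallmatrix} y&x\\0&y\end{smallmatrix}\right)$. The restrictions on closed surfaces found in \cite{bkm3} assume that the operator is $\mathrm{gl}$-regular everywhere. To our knowledge, no obstruction for a germ with real eigenvalues was known.

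Our approach is that of Konyaev \cite{konyaev}, who introduced isotropy algebras in order to study linearization. We recall the definitions. For a real algebra $(\al,\star)$ put $L_\xi\eta=\xi\star\eta=R_\eta\xi$ and $[\xi,\eta]=\xi\star\eta-\eta\star\xi$. The algebra is \textbf{left-symmetric} if
\begin{equation}\label{lsa}
[L_\xi,L_\eta]=L_{[\xi,\eta]}.
\end{equation}
This holds exactly when the \textbf{right-adjoint operator} $x\mapsto R_x$, a linear operator field on $\al$, is Nijenhuis \cite{winterhalder}. A point $\pp$ with $R(\pp)=\lambda\Id$ is of \textbf{scalar type}. At such a point the linear part of $R-\lambda\Id$ is the right-adjoint operator of a left-symmetric algebra on the tangent space, \textbf{the isotropy algebra} \cite{konyaev}.

Our first result answers the extension problem in the negative.

\begin{theor}\label{counter}
For $n\ge3$ consider the algebra with basis $\eta_1,\dots,\eta_n$ and non-zero products
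$$
\eta_i\star\eta_3=\eta_i\quad(1\le i\le n),\qquad \eta_2\star\eta_1=\eta_1,\qquad \eta_3\star\eta_2=\eta_2 .
$$
It is left-symmetric, and in coordinates $x,y,z,x^4,\dots,x^n$ its right-adjoint operator is
\begin{equation}\label{model}
R=\begin{pmatrix} z&x&0\\0&z&y\\0&0&z\end{pmatrix}\oplus z\Id_{n-3}.
\end{equation}
The germ of this operator at the origin has no closed extension. In particular, it has no compactly supported extension.
\end{theor}

The new obstruction is a scalar invariant that must grow exponentially along a curve on which the spectrum is constant. Our second result shows that if the spectrum singles out the point, then Theorem \ref{complex} is the only obstruction to a closed extension. Call $\pp$ \textbf{spectrally isolated} if no other point near $\pp$ has the same characteristic polynomial.

\begin{theor}\label{isolated}
The germ of a Nijenhuis operator at a spectrally isolated point has a closed extension if and only if its eigenvalues are real near this point. If in addition the germ is analytic, then it has a (smooth) compactly supported extension.
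\end{theor}

The \textbf{trace form} of a left-symmetric algebra is $B(\xi,\eta)=\tr R_\xi R_\eta$. When it is non-degenerate, the isotropy algebra alone decides the problem, whatever the higher order terms of $R$ are.

\begin{theor}\label{criterion}
Let $\pp$ be a point of scalar type of a Nijenhuis operator $R$, and suppose that the trace form $B$ of the isotropy algebra is non-degenerate. The following conditions are equivalent:
\begin{enumerate}
\item The germ of $R$ at $\pp$ has a compactly supported extension.
\item The germ of $R$ at $\pp$ has a closed extension.
\item The eigenvalues of $R$ are real near $\pp$.
\item $B$ is positive definite.
\end{enumerate}
\end{theor}

\begin{example}
In the two-dimensional list of \cite{konyaev} the trace form is non-degenerate for $\mathfrak b_4^\pm$ and $\mathfrak c_5^\pm$. It equals $4y^2\mp2x^2$ and $2y^2\pm2x^2$ respectively. So $\mathfrak b_4^-$ and $\mathfrak c_5^+$ occur on every surface, while $\mathfrak b_4^+$ and $\mathfrak c_5^-$ occur on no closed surface.
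\end{example}

A left-symmetric algebra has \textbf{independent invariants} if the $n$ non-leading coefficients of $\chi(t,x)=\det(t-R_x)$ are algebraically independent. The classification of these algebras is an open problem (\cite{bmmt}; \cite{problems}, Section 11.1), solved for $n=2$ in \cite{konyaev} and for $n=3$ in \cite{degtiareva, scapucci}. Our last result lists, in every dimension, those that occur on closed manifolds.

A \textbf{pointed graph} $\Gamma$ is a finite directed graph without oriented cycles or multiple arrows, with a marked vertex $o$ at which no arrow ends. Define symmetric matrices $X_v$ recursively by
\begin{equation}\label{matrices}
X_o=(0),\qquad
X_v=\begin{pmatrix}\bigoplus_{u\to v}X_u& b_v\\ b_v^T& z_v\end{pmatrix}\quad(v\ne o).
\end{equation}
Here the column $b_v$ and the number $z_v$ are new variables, and $X_v=(z_v)$ if no arrow ends at $v$. The size $d_v$ of $X_v$ is the number of paths ending at $v$, the trivial path included. Let $\al(\Gamma)$ be the space of all collections $x=(X_v)$. Its dimension is the total number of paths minus one. For $\xi=(\Xi_v)$ put
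\begin{equation}\label{product}
(\xi\star x)_v=\underline{\Xi}_vX_v+X_v\underline{\Xi}_v^T ,
\end{equation}
where $\underline\Xi$ is the lower triangular matrix with $\underline\Xi+\underline\Xi^T=\Xi$.

\begin{theor}\label{class}
Every $\al(\Gamma)$ is a left-symmetric algebra with independent invariants and positive definite trace form, and it determines $\Gamma$ up to isomorphism. For a left-symmetric algebra $\al$ with independent invariants the following conditions are equivalent:
\begin{enumerate}
\item $\al$ is an isotropy algebra of a Nijenhuis operator on a closed manifold.
\item All operators $R_x$, $x\in\al$, have real eigenvalues.
\item $\al$ is isomorphic to $\al(\Gamma)$ for some pointed graph $\Gamma$.
\end{enumerate}
\end{theor}

Thus the list is finite in each dimension. For $n\le4$ it consists of the direct sums of the algebras in Table 1, which gives $1,2,3,5$ algebras for $n=1,2,3,4$.

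\begin{center}
Table 1: Indecomposable algebras $\al(\Gamma)$ of dimension at most four\\[1mm]
\begin{tabular}{|c|c|c|c|}
\hline
$n$ & Vertices & Arrows & Matrices $X_v$, $v\neq o$\\ \hline
1 & $o,1$ & none & $(z_1)$\\ \hline
2 & $o,1$ & $o\to1$ & \rule[-3mm]{0pt}{8mm}$\left(\begin{smallmatrix}0&b\\b&z_1\end{smallmatrix}\right)$\\ \hline
3 & $o,1,2$ & $1\to2$ & \rule[-3mm]{0pt}{8mm}$(z_1)$, $\left(\begin{smallmatrix}z_1&b\\b&z_2\end{smallmatrix}\right)$\\ \hline
4 & $o,1,2$ & $o\to2$, $1\to2$ & \rule[-4mm]{0pt}{11mm}$(z_1)$, $\left(\begin{smallmatrix}0&0&b\\0&z_1&b'\\b&b'&z_2\end{smallmatrix}\right)$\\ \hline
\end{tabular}
\end{center}

The proof of Theorem \ref{class} uses the theory of homogeneous convex cones. The product \eqref{product} on symmetric matrices and the decomposition in Lemma \ref{peel} are due to Vinberg \cite{vinberg}. Building cones from representations by bordering goes back to Rothaus \cite{rothaus}. The relation of such cones to hyperbolic polynomials and to $\det R_x$ was studied in \cite{guler, ishi}. What we add is the passage from real eigenvalues to this theory, and the description by graphs when the invariants are independent.

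We do not give an extension criterion for arbitrary germs. In particular, we leave open the case $n=2$ at points that are not spectrally isolated. We also do not classify algebras with independent invariants and non-real eigenvalues.

Section \ref{real} contains general results on operators with real eigenvalues. Theorem \ref{counter} is proved in Section \ref{proof1}, Theorems \ref{isolated} and \ref{criterion} in Section \ref{proof2}, and Theorem \ref{class} in Section \ref{proof3}. Appendices A and B collect known facts on hyperbolic polynomials and on smooth functions of operators.

\section{Nijenhuis operators with real eigenvalues}\label{real}

We use the following facts from Sections 2 and 3 of \cite{bkm}. For a Nijenhuis operator $R$, a vector field $v$, a polynomial $f$ and $\chi=\det(t-R)$,
\begin{align}
\Lie_{Rv}R&=R\,\Lie_vR,\label{lie}\\
\ddd\tr f(R)&=f'(R)^*\ddd\tr R,\label{trace}\\
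(R-t)^*\ddd\chi&=\chi\,\ddd\tr R.\label{char}
\end{align}
The operator $f(R)$ is Nijenhuis, and so is the restriction of $R$ to an invariant submanifold. If the coefficients of $\chi$ are independent almost everywhere, they determine $R$. By polynomial approximation, \eqref{trace} also holds for $f$ holomorphic near the spectrum.

The Splitting Theorem says that near a point $R$ is a direct sum of Nijenhuis operators in separate groups of coordinates. There is one summand for each real eigenvalue and each conjugate pair at that point. The summands are analytic if $R$ is.

\begin{lemma}\label{invariance}
Suppose that $R$ has real eigenvalues. Put $z=\frac1n\tr R$ and $N=R-z\Id$, and let $Z$ be the set where $N$ is nilpotent. Then $N^*\ddd z=0$ at the points of $Z$. For every compactly supported vector field $v$, the flow of $Nv$ preserves $Z$.
\end{lemma}
{\it Proof.} The function $Q=\tr N^2$ is non-negative and $Z=\{Q=0\}$. Formula \eqref{trace} gives
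$$
\ddd Q=2n\,N^*\ddd z,\qquad \ddd\tr N^3=3n\,(N^*)^2\ddd z-3Q\,\ddd z .
$$
Since $\ddd Q=0$ on $Z$, the first claim follows. Next,
$$
(Nv)(Q)=\tfrac23\,v(\tr N^3)+2Q\,v(z).
$$
The ordered eigenvalues $\nu_j$ of $N$ are locally Lipschitz by Theorem \ref{bronshtein}. Hence $\tr N^3=\sum\nu_j^3$ satisfies $|v(\tr N^3)|\le C\sum\nu_j^2=CQ$. So $|(Nv)(Q)|\le C'Q$, and Gronwall's inequality gives the second claim. $\blacksquare$

\begin{corr}\label{scalar}
Suppose that $R$ has real eigenvalues, $\pp$ is spectrally isolated and $R(\pp)$ has only one eigenvalue. Then $\pp$ is of scalar type.
\end{corr}
{\it Proof.} The trajectory of $Nv$ through $\pp$ stays in $Z$, and $z$ is constant on it. So the characteristic polynomial is constant on it, and the trajectory is a point. Thus $Nv=0$ at $\pp$ for every $v$. $\blacksquare$

\medskip
The next two lemmas are our tools for constructing extensions.

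\begin{lemma}\label{double}
Let $F$ be a Nijenhuis operator on $U$ and $r$ a function with $F^*\ddd r=0$. Suppose that $M=\{w^2+r(x)=c\}$, $c>0$, is a regular level set in $U\times\RR$. Then $F\oplus0$ restricts to a Nijenhuis operator on $M$. If $r=0$ near $\pp$, then its germs at $(\pp,\pm\sqrt c)$ are isomorphic to the germ of $F$ at $\pp$.
\end{lemma}
{\it Proof.} The image of $F\oplus0$ is annihilated by $\ddd(w^2+r)$, so $M$ is invariant. Near the two points $M$ coincides with $U\times\{\pm\sqrt c\}$. $\blacksquare$

\begin{lemma}\label{flat}
Let $R$ be a Nijenhuis operator on $S^n$ with $R(\mathrm q)=\lambda\Id$. Then its germ at any point other than $\mathrm q$ has a compactly supported extension.
\end{lemma}
{\it Proof.} We use a radial flattening, as is done for Poisson structures in \cite{cm}. Let $(\rho,\theta)$ be polar coordinates in a stereographic chart centred at $\mathrm q$. In the frame $\rho\partial_\rho,\partial_\theta$ the components of $R-\lambda\Id$ are $\rho$ times smooth functions of $\rho\ge0$ and $\theta$. Put $\rho=e^{-1/s}$, so that $\rho\partial_\rho=s^2\partial_s$. In the frame $\partial_s,\partial_\theta$ all components vanish to infinite order at $s=0$.

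Identify $S^n\setminus\{\mathrm q\}$ radially with the open unit ball in $\RR^n$, so that $s=1-|x|$ near the boundary. Then $R$ extends smoothly by $\lambda\Id$ outside the ball. There we replace $\lambda$ by a compactly supported function equal to $\lambda$ near the ball. This is allowed because every scalar operator field is Nijenhuis. $\blacksquare$

\medskip
Finally, a condition on the linear part forces the eigenvalues to be real.

\begin{prop}\label{definite}
If the isotropy algebra at a point $\pp$ of scalar type has positive definite trace form, then the eigenvalues of $R$ are real near $\pp$.
\end{prop}
{\it Proof.} We may assume that $R(\pp)=0$. Then $Q=\tr R^2=B(x,x)+O(|x|^3)$. By the Morse lemma, a small sublevel set $K$ of $Q$ in a neighbourhood of $\pp$ is a closed ball in which $\pp$ is the only critical point.

Let $S=\sum|\operatorname{Im}u_j|$, where $u_j$ are the eigenvalues. Suppose that $K\cap\{S\ge\delta\}$ is non-empty for some $\delta>0$, and let $x_0$ minimize $Q$ on this compact set. Then $x_0\ne\pp$, so $\ddd Q(x_0)\ne0$. No point near $x_0$ has both $Q<Q(x_0)$ and $S\ge S(x_0)$.

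Split $R=R_1(x')\oplus R_2(x'')$ near $x_0$, where $R_1$ has only real eigenvalues at $x_0$ and $R_2$ has none. Then $Q=Q_1(x')+Q_2(x'')$ and $S\ge S_2(x'')$, with equality at $x_0$. Here $S_2=\tr g(R_2)$, and $g(u)=\mp iu$ for $\pm\operatorname{Im}u>0$. Varying $x'$ shows that $\ddd Q_1=0$ at $x_0$. Hence $\ddd Q_2\neq0$ there. With $\alpha=\ddd\tr R_2$, formula \eqref{trace} gives
$$
\ddd Q_2=2R_2^*\alpha,\qquad \ddd S_2=g'(R_2)^*\alpha .
$$
So $\alpha\ne0$, and $\ddd S_2\ne0$ because $g'(R_2)$ is invertible. No vector at $x_0$ has $\ddd Q_2<0<\ddd S_2$. Therefore $\ddd Q_2=\kappa\,\ddd S_2$ with $\kappa>0$, that is
$$
\big(2R_2-\kappa g'(R_2)\big)^*\alpha=0 .
$$
The eigenvalues of this operator are $2u\pm i\kappa$ with $\pm\operatorname{Im}u>0$. They are all non-zero, a contradiction. $\blacksquare$

\section{Proof of Theorem \ref{counter}}\label{proof1}

In terms of matrix units, the left multiplications by the basis vectors are
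$$
L_1=E_{13},\quad L_2=E_{11}+E_{23},\quad L_3=E_{22}+E_{33},\quad L_k=E_{k3}\ \ (k\ge4).
$$
Their non-zero commutators are $[L_2,L_1]=L_1$, $[L_1,L_3]=L_1$ and $[L_k,L_3]=L_k$. These agree with the commutators of the $\eta_i$, so \eqref{lsa} holds.

Suppose that a Nijenhuis operator $R$ on a closed connected manifold $M$ has the form \eqref{model} in a chart $U$ containing the origin. By Theorem \ref{complex} its eigenvalues are real everywhere. Define $z$, $N$ and $Z$ on $M$ as in Lemma \ref{invariance}. On $U$ the function $z$ is the coordinate $z$, and
$$
N=x\,\partial_x\otimes\ddd y+y\,\partial_y\otimes\ddd z .
$$

By Sard's theorem, $U$ contains a point $\mathrm q$ with $x=0$ and $y\ne0$ such that $z(\mathrm q)$ is a regular value of $z$ on $M$. Choose a vector field $v$ on $M$ with $v(z)=1$ on $O=\{|z-z(\mathrm q)|<\delta\}$, for some $\delta>0$. Put
$$
W=Nv,\qquad e=N^2v .
$$
Let $\varphi_s$ be the flow of $W$, let $\gamma(s)=\varphi_s(\mathrm q)$, and let $P=\bigcup_{s\in\RR}\varphi_s(U\cap O)$. By Lemma \ref{invariance}, the open invariant set $P$ lies in $Z\cap O$. On $P$ the operator $N$ is nilpotent and takes values in $H=\ker\ddd z$. The fields $v$ and $W$ preserve $H$. Denote $N_0=N|_H$.

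\begin{lemma}\label{transport}
On $P$ we have $\Lie_WN_0=N_0(\Lie_vN_0+\Id)$. The rank of $N_0$ is at most one on $P$, and $N_0=0$ along $\gamma$.
\end{lemma}
{\it Proof.} On $P$ we have $R^*\ddd z=z\,\ddd z$, so
$$
\Lie_{zv}R=z\Lie_vR-v\otimes R^*\ddd z+Rv\otimes\ddd z=z\Lie_vR+W\otimes\ddd z .
$$
Subtracting this from \eqref{lie} gives $\Lie_WR=N\Lie_vR-W\otimes\ddd z$. Since $W(z)=0$ and $v(z)=1$, this reads
$$
\Lie_WN=N(\Lie_vN+\Id)-W\otimes\ddd z .
$$
Restriction to $H$ gives the formula of the lemma.

At each point it is a linear differential equation for $\varphi_s^*N_0$. Its solution is $\varphi_s^*N_0=N_0C_s$ with $C_s$ invertible. So the rank of $N_0$ is constant along trajectories. On $U\cap O$ we have $N_0=x\,\partial_x\otimes\ddd y$, which has rank at most one and vanishes at $\mathrm q$. $\blacksquare$

\begin{lemma}\label{secondorder}
The vector field $N_0(\Lie_vN_0)W$ vanishes together with its first derivatives at every point of $\gamma$.
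\end{lemma}
{\it Proof.} At a zero of $N_0$ the derivative $D_kN_0$ in a direction $k$ is a well-defined operator on $H$, and $\Lie_vN_0=D_vN_0$. The derivative of our vector field in the direction $k$ is $(D_kN_0)(D_vN_0)W$.

Every $D_kN_0$ is a limit of nilpotent operators of rank at most one. So it has rank at most one and square zero. Write $A=D_kN_0=a\otimes\beta$ and $A'=D_vN_0=a'\otimes\beta'$. From $(A+A')^2=0$ we get $AA'=-A'A$. Taking traces gives $\beta(a')\beta'(a)=0$. Hence one of the products $AA'$, $A'A$ is zero, and then so is the other. $\blacksquare$

\medskip
Fix a Riemannian metric on $M$ and put $\mu(s)=\Div e(\gamma(s))$. This function is bounded, since $e$ is a smooth vector field on a closed manifold. On $P$ we have $e=N_0W$. So $e$ vanishes along $\gamma$, and by Lemma \ref{transport}
$$
[W,e]=(\Lie_WN_0)W=e+N_0(\Lie_vN_0)W .
$$
Take the divergence at $\gamma(s)$. The left-hand side gives $W(\Div e)-e(\Div W)=\mu'(s)$. By Lemma \ref{secondorder} the right-hand side gives $\mu(s)$. Thus $\mu(s)=\mu(0)\exp(s)$.

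On $U\cap O$ we have $e=xy\,\partial_x$, so $\mu(0)=y(\mathrm q)\ne0$. Hence $\mu$ is unbounded. This contradiction proves the theorem. $\blacksquare$

\section{Proof of Theorem \ref{isolated} and Theorem \ref{criterion}}\label{proof2}

\subsection{Points with one eigenvalue}

\begin{prop}\label{one}
Suppose that $R$ has real eigenvalues, $\pp$ is spectrally isolated and $R(\pp)=\lambda\Id$. Then the germ of $R$ at $\pp$ has a closed extension. If $R$ is analytic, or if the trace form at $\pp$ is positive definite, then the germ has a compactly supported extension.
\end{prop}
{\it Proof.} We first replace $R$ by $R-\lambda\Id$. Choose a coordinate ball $U$ around $\pp$ such that $Q=\tr R^2$ is positive on $\overline U\setminus\{\pp\}$. Take a regular value $c$ of $Q$ with $0<c<\min_{\partial U}Q$.

Let $\psi$ be a smooth function equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Put
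$$
h(t)=t^2\psi(t/\varepsilon),\qquad r=\tr h(R).
$$
The function $r$ is smooth by Lemma \ref{calculus}. The function $t^2-h(t)$ and its derivative are uniformly $O(\varepsilon)$, and the eigenvalues of $R$ are Lipschitz on $\overline U$ by Theorem \ref{bronshtein}. Hence $r\to Q$ in $C^1(\overline U)$ as $\varepsilon\to0$. Fix $\varepsilon$ so small that all the sets
$$
M_s=\{w^2+(1-s)Q+sr=c\}\subset U\times\RR,\qquad 0\le s\le1,
$$
are compact regular level sets. They are then diffeomorphic to each other.

Take a smooth function $f$ supported in $(-\varepsilon,\varepsilon)$ with $f(t)=t$ near $0$. By Lemma \ref{calculus} the operator $F=f(R)$ is Nijenhuis, and
$$
F^*\ddd r=(fh')(R)^*\ddd\tr R=0 .
$$
Near $\pp$ we have $F=R$ and $r=0$. Lemma \ref{double} gives a Nijenhuis operator on the closed manifold $M_1$. After we add $\lambda\Id$, it has the required germ at both points $(\pp,\pm\sqrt c)$.

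These two points are of scalar type. By Lemma \ref{flat}, it remains to show that $M_0$ is diffeomorphic to $S^n$ for small $c$ under either additional assumption. If $B$ is positive definite, this follows from the Morse lemma for $G=w^2+Q$.

If $R$ is analytic, we argue as in \cite{milnor}. Let $\rho$ be the squared distance to the isolated zero $(\pp,0)$ of $G$. Both $G$ and $\rho$ initially increase along any non-constant analytic arc starting there. By the curve selection lemma, $\ddd G$ is nowhere a non-positive multiple of $\ddd\rho$ in a small punctured ball. So there is a vector field on that ball along which both functions increase. Its trajectories identify the small level sets of $G$ with a round sphere. $\blacksquare$

\subsection{Direct sums}

\begin{lemma}\label{sum}
If two germs have closed extensions, then so does their direct sum. The same holds for compactly supported extensions.
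\end{lemma}
{\it Proof.} For closed extensions take the product manifold. For the second claim let $R_1$, $R_2$ be extensions supported in the unit balls of $\RR^{n_1}$, $\RR^{n_2}$, with the given germs at the origins. Take a smooth convex function $\phi\ge0$ on $[0,\infty)$ that vanishes exactly on $[0,1]$. Put $r=\phi(|x_1|)+\phi(|x_2|)$. Then $(R_1\oplus R_2)^*\ddd r=0$.

The hypersurface $\{w^2+r=1\}$ bounds a compact convex body, so it is a sphere. By Lemma \ref{double} it carries a Nijenhuis operator with the required germ. This operator vanishes at the points with $|x_1|,|x_2|>1$, and Lemma \ref{flat} applies. $\blacksquare$

\subsection{End of the proofs}

Let $\pp$ be spectrally isolated, and suppose that the germ has a closed extension. If $R(\pp)$ had a non-real eigenvalue, then by Theorem \ref{complex} the corresponding summand in the Splitting Theorem would have a constant characteristic polynomial. Then $\pp$ would not be spectrally isolated. So $R(\pp)$ has real eigenvalues, and by Theorem \ref{complex} so does $R$ near $\pp$.

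Conversely, let the eigenvalues be real, and split $R$ into summands with one eigenvalue at $\pp$. The point is spectrally isolated for each summand, so each is of scalar type there by Corollary \ref{scalar}. Proposition \ref{one} and Lemma \ref{sum} now give Theorem \ref{isolated}. $\blacksquare$

\medskip
In Theorem \ref{criterion}, the implication $1\Rightarrow2$ is clear and $2\Rightarrow3$ is Theorem \ref{complex}. Under condition 3 the function $Q=\tr(R-\lambda\Id)^2=B(x,x)+O(|x|^3)$ is non-negative. So $B\ge0$, and non-degeneracy gives condition 4. Under condition 4 the eigenvalues are real by Proposition \ref{definite}. The point $\pp$ is spectrally isolated, being an isolated zero of $Q$. Proposition \ref{one} gives condition 1. $\blacksquare$

\section{Proof of Theorem \ref{class}}\label{proof3}

Call a left-symmetric algebra \textbf{admissible} if it has independent invariants and all $R_x$ have real eigenvalues.

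\begin{lemma}\label{squarefree}
Suppose that all $R_x$ have real eigenvalues. Then the invariants are independent if and only if the polynomial $t\chi(t,x)$ has no multiple factors.
\end{lemma}
{\it Proof.} The second condition means that $R_x$ has $n$ distinct non-zero eigenvalues for generic $x$. This holds if the coefficients of $\chi$ are independent. Conversely, near such a point the eigenvalues $u_j$ are smooth, and $R^*\ddd u_j=u_j\ddd u_j$ by \eqref{char}. By homogeneity $\ddd u_j(x)=u_j\ne0$. So the $\ddd u_j$ are eigenvectors of $R^*$ with distinct eigenvalues, and they are independent. $\blacksquare$

\subsection{The algebras $\al(\Gamma)$}

\begin{lemma}\label{graphs}
The algebra $\al(\Gamma)$ is admissible, and
\begin{equation}\label{chi}
\chi=\prod_{v\ne o}\Delta_v,\qquad \Delta_v=\det(t-X_v).
\end{equation}
Its trace form is positive definite, and it determines $\Gamma$.
\end{lemma}
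{\it Proof.} Since $\underline\Xi_v$ is lower triangular, the product \eqref{product} preserves the block structure \eqref{matrices}. For $\xi=(\Xi_v)$ and $\eta=(\Theta_v)$ we have $[\xi,\eta]_v=C+C^T$, where $C=[\underline\Xi_v,\underline\Theta_v]$ is strictly lower triangular. This gives \eqref{lsa}.

Put $Y_v=\bigoplus_{u\to v}X_u$, and order the vertices compatibly with the arrows. Then $R_x$ is block triangular. Its diagonal block at $v$ is $\left(\begin{smallmatrix}Y_v&b_v/2\\2b_v^T&z_v\end{smallmatrix}\right)$, which is conjugate to $X_v$. This proves \eqref{chi}. It also shows that the eigenvalues are real and that $B(x,x)=\sum\tr X_v^2$ is positive definite.

We show by induction that the $\Delta_v$, including $\Delta_o=t$, are distinct and irreducible. We have
$$
\Delta_v=(t-z_v)\det(t-Y_v)-b_v^T\operatorname{adj}(t-Y_v)\,b_v .
$$
This has degree one in $z_v$. If it were reducible, some $\Delta_u$ with $u\to v$ would divide all entries of $\operatorname{adj}(t-Y_v)$. It would then divide their trace $\partial_t\det(t-Y_v)$. This is impossible, because $\Delta_u$ is a simple factor of $\det(t-Y_v)$. Also, $\Delta_v$ involves $z_v$, while the earlier polynomials do not. By Lemma \ref{squarefree} the invariants are independent.

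It remains to recover $\Gamma$. The algebra determines the factors $\Delta_v$, $v\neq o$. Hence it determines their degrees $d_v$ and the quadratic forms $q_v=\tr X_v^2$. These satisfy
$$
q_v=r_v+\sum_{u\to v}q_u,\qquad r_v=2|b_v|^2+z_v^2,\qquad q_o=0 .
$$
For $u,v\ne o$ there is a path from $u$ to $v$ exactly when $\ker q_v\subset\ker q_u$. Fix $v$ and let $u$ run over its predecessors in this order. The forms $q_u$ are independent and span the same space as the $r_u$. So $r_v$ is the unique form of minimal rank among all $q_v-\sum c_uq_u$. Its coefficients $c_u$ show which arrows $u\to v$ with $u\neq o$ are present. Finally, $d_v=1+\sum_{u\to v}d_u$ shows whether $o\to v$. $\blacksquare$

\subsection{Splitting off one vertex}

Define linear operators on $\RR\oplus\al$ by $A_\xi(t,x)=(0,\xi\star x-t\xi)$, and regard them as linear vector fields. By \eqref{char},
\begin{equation}\label{relative}
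A_\xi(\chi)=(\tr R_\xi)\,\chi .
\end{equation}
Where $\chi\ne0$, these fields span the tangent space to the hyperplane $t=1$.

\begin{lemma}\label{clan}
In an admissible algebra the trace form is positive definite and all $L_\xi$ have real eigenvalues. If the algebra is non-zero, the $L_\xi$ have a common eigenvector.
\end{lemma}
{\it Proof.} Clearly $B\ge0$. If $B(\xi,\xi)=0$, then all roots of $\chi(t,\xi)$ vanish. By Theorem \ref{garding}, $\chi$ is then constant in the direction $\xi$, so $\xi=0$.

Let $\Omega$ be the set of points $(1,x)$ such that all eigenvalues of $R_x$ are less than $1$. It is convex by Theorem \ref{garding}, and it is a component of $\{t=1,\ \chi\ne0\}$. By \eqref{relative} the group $\mathcal G$ generated by the $\exp A_\xi$ preserves $\Omega$. Its orbits in $\Omega$ are open, so it is transitive on $\Omega$.

Let $S$ be the summand with imaginary eigenvalues in the real Jordan decomposition of $A_\xi$. The polynomials $t$ and $\chi$ are eigenvectors of $A_\xi$ with real eigenvalues, so $S$ annihilates both. The closure of $\exp(\RR S)$ is therefore a compact connected group preserving $\Omega$. By averaging, it has a fixed point in $\Omega$. After conjugating $S$ by an element of $\mathcal G$, we may assume that this point is $(1,0)$. Then $S$ is a linear vector field on $\al$ that annihilates all coefficients of $\chi$. They are independent, so $S=0$. Thus $A_\xi$, and with it $L_\xi$, has real eigenvalues.

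A non-zero semisimple real Lie algebra of matrices contains an element with a non-real eigenvalue. So the Lie algebra of all $L_\xi$ is solvable. Lie's theorem gives a common eigenvector, which can be chosen real. $\blacksquare$

\begin{lemma}\label{half}
Let $A$ be an operator with real eigenvalues on a Euclidean space. Suppose that $T=A+A^T$ satisfies $T=AT+TA^T$. Then $A$ is symmetric and its eigenvalues lie in $\{0,\frac12\}$.
\end{lemma}
{\it Proof.} Write $A=P+K$ with $P$ symmetric and $K$ skew-symmetric. The condition becomes $[K,P]=P-2P^2$. With respect to the eigenspaces of $P$, the right-hand side is block diagonal and the left-hand side has zero diagonal blocks. So both vanish. Since $K$ commutes with $P$ and $A$ has real eigenvalues, $K=0$. $\blacksquare$

\medskip
A \textbf{symmetric representation} of $\al$ is a linear map $\Phi$ from $\al$ to the operators with real eigenvalues on a Euclidean space, such that for $\Psi=\Phi+\Phi^T$
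\begin{equation}\label{rep}
[\Phi(\xi),\Phi(\eta)]=\Phi([\xi,\eta]),\qquad \Psi(\xi\star x)=\Phi(\xi)\Psi(x)+\Psi(x)\Phi(\xi)^T .
\end{equation}
We call it \textbf{reduced} if $\det(t-\Psi(x))$ has no multiple factors.

\begin{lemma}\label{divides}
For a symmetric representation, every irreducible factor of $\det(t-\Psi(x))$ divides $t\chi$.
\end{lemma}
{\it Proof.} By \eqref{rep}, $A_\xi$ multiplies this determinant by $2\tr\Phi(\xi)$. So its complex zero set in the hyperplane $t=1$ is invariant under all $A_\xi$. This set has no interior points, hence it contains no point with $\chi\ne0$. The claim follows by homogeneity. $\blacksquare$

\begin{lemma}\label{peel}
A non-zero admissible algebra decomposes as $\al=\al'\oplus E\oplus\RR c$. Here $\al'$ is an admissible subalgebra with a reduced symmetric representation $\Phi_E$ on $(E,B)$. For $x\in\al'$ and $b,b'\in E$,
\begin{equation}\label{table}
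\begin{gathered}
x\star b=\Phi_E(x)b,\qquad b\star x=\Psi_E(x)b,\qquad b\star b'=B(b,b')\,c,\\
c\star c=c,\qquad c\star b=\tfrac12b,\qquad c\star x=x\star c=b\star c=0 .
\end{gathered}
\end{equation}
If $\chi'$ is the characteristic polynomial of $\al'$, then at the point $x+b+zc$
\begin{equation}\label{border}
\chi=\chi'\cdot\det(t-X),\qquad X=\begin{pmatrix}\Psi_E(x)&b/\sqrt2\\ b^T/\sqrt2&z\end{pmatrix}.
\end{equation}
\end{lemma}
{\it Proof.} Identity \eqref{lsa} can be written as $[L_\xi,R_\eta]=R_{\xi\star\eta}-R_\eta R_\xi$. Hence $B(\xi,\eta)=\tr R_{\xi\star\eta}$. Applying the linear form $\eta\mapsto\tr R_\eta$ to \eqref{lsa} evaluated at $\zeta$, we get
\begin{equation}\label{koszul}
B(\xi\star\eta,\zeta)-B(\xi,\eta\star\zeta)=B(\eta\star\xi,\zeta)-B(\eta,\xi\star\zeta).
\end{equation}

By Lemma \ref{clan} there is $c\ne0$ with $\xi\star c=\ell(\xi)c$ for a linear form $\ell$. Since $B(c,c)=\ell(c)^2>0$, we may normalize $\ell(c)=1$. Then $\ell=B(\cdot,c)$. By \eqref{lsa} the form $\ell$ vanishes on commutators, so $\ell(c\star\eta)=\ell(\eta)$. Thus $L_c$ restricts to an operator $A$ on $V=\ker\ell$. Put $T=A+A^T$.

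For $\eta\in V$ we have $\eta\star c=0$, and \eqref{lsa} gives
\begin{equation}\label{derivation}
c\star(\eta\star\zeta)=(c\star\eta)\star\zeta+\eta\star(c\star\zeta).
\end{equation}
For $\eta,\zeta\in V$, formula \eqref{koszul} with $\xi=c$ gives $\ell(\eta\star\zeta)=B(T\eta,\zeta)$. Applying $\ell$ to \eqref{derivation} then gives $T=TA+A^TT$. By Lemma \ref{half} for $A^T$, the space $V$ is the orthogonal sum of $\al'=\ker A$ and $E=\ker(A-\frac12)$.

By \eqref{derivation}, eigenvalues of $L_c$ add under multiplication in $V$. So $\al'$ is a subalgebra, and \eqref{table} holds for some operators $\Phi_E(x)$, $\Psi_E(x)$ on $E$. Formula \eqref{koszul} for the triple $b,x,b'$ gives $\Psi_E=\Phi_E+\Phi_E^T$. The two identities \eqref{rep} follow from \eqref{lsa} for the pairs $\xi,\eta\in\al'$ and $\xi\in\al'$, $b\in E$. The eigenvalues of $\Phi_E(x)$ are among those of $L_x$, so they are real.

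By \eqref{table}, right multiplication by $x+b+zc$ is block triangular. Its diagonal block on $E\oplus\RR c$ is $\left(\begin{smallmatrix}\Psi_E(x)&b/2\\b^T&z\end{smallmatrix}\right)$, which is conjugate to $X$. This proves \eqref{border}, and $\al'$ is admissible by Lemma \ref{squarefree}.

Suppose that $\det(t-\Psi_E)$ has a multiple irreducible factor. At every point, a root of this factor is a multiple eigenvalue of $\Psi_E(x)$. By interlacing, it is an eigenvalue of $X$. By Lemma \ref{divides} it is also a root of $t\chi'$. So $t\chi$ has a multiple root at every point, contrary to Lemma \ref{squarefree}. $\blacksquare$

\subsection{The induction}

\begin{prop}\label{induction}
For every admissible algebra $\al$ there are a pointed graph $\Gamma$ and a linear bijection $\al\to\al(\Gamma)$, $x\mapsto(X_v)$, with the following properties:
\begin{enumerate}
\item The characteristic polynomial of $\al$ is given by \eqref{chi}.
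\item For every reduced symmetric representation, $\Psi=\bigoplus_{u\in J}X_u$ in some orthonormal basis, where $J$ is a set of vertices.
\end{enumerate}
\end{prop}
{\it Proof.} For $\al=0$ take $\Gamma=\{o\}$. In this case a reduced representation has dimension at most one, so both properties hold.

Otherwise apply Lemma \ref{peel}, and let $\Gamma'$ be the graph of $\al'$. By induction $\Psi_E=\bigoplus_{u\in J}X_u$ for some $J$. Add to $\Gamma'$ a vertex $v$ with one arrow from each $u\in J$. Put $b_v=b/\sqrt2$ and $z_v=z$, so that $X_v=X$. Property 1 follows from \eqref{border}.

Let $\Phi$ be a reduced symmetric representation of $\al$ on a space $F$. By \eqref{rep} for $c\star c=c$ and Lemma \ref{half}, $\Psi(c)=2\Phi(c)$ is an orthogonal projector. Denote its kernel by $F_0$ and its image by $F_1$. By Lemma \ref{divides}, $\det(t-\Psi(c))$ divides $t\chi(t,c)=t^n(t-1)$. Hence $\dim F_1\le1$.

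Let $x\in\al'$ and $b\in E$. Since $[c,x]=0$, the operator $\Phi(x)$ preserves $F_0$ and $F_1$. Since $x\star c=0$, it vanishes on $F_1$. Since $[c,b]=\frac12b$, the operator $\Phi(b)$ maps $F_0$ to $F_1$ and vanishes on $F_1$. If $F_1=0$, then $\Phi$ vanishes on $E\oplus\RR c$, and property 2 follows by induction.

Let $F_1$ be spanned by a unit vector $f$. Then $\Phi(b)=f\,(\iota b)^T$ for a linear map $\iota:E\to F_0$. Write the second identity \eqref{rep} for the products $b\star b'$, $b\star x$ and $x\star b$, and apply it to $f$. We get
$$
2\langle\iota b,\iota b'\rangle=B(b,b'),\qquad \Psi(x)\,\iota=\iota\,\Psi_E(x),\qquad \Phi(x)\,\iota=\iota\,\Phi_E(x).
$$
So $\sqrt2\,\iota$ is an isometric embedding, and $\iota E$ is invariant under $\Phi(x)$ and $\Phi(x)^T$. Therefore $F$ is the orthogonal sum of the invariant subspaces $\iota E\oplus\RR f$ and $F'=F_0\cap(\iota E)^\perp$.

On the first subspace $\Psi(x+b+zc)=X_v$. On $F'$ the operators $\Phi(b)$ and $\Phi(c)$ vanish, so we have a reduced symmetric representation of $\al'$. The induction hypothesis applies to it, and property 2 follows. $\blacksquare$

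\medskip
We can now prove Theorem \ref{class}. Its first statement is Lemma \ref{graphs}.

Assume condition 1. By Theorem \ref{complex} the operator $R$ has real eigenvalues near the point of scalar type. In coordinates centred there, $R_x=\lim_{s\to0}(R(sx)-\lambda\Id)/s$. This gives condition 2.

Assume condition 2. By Proposition \ref{induction}, the right-adjoint operators of $\al$ and $\al(\Gamma)$ have the same characteristic polynomial in suitable linear coordinates. Its coefficients are independent, so the two operators coincide. This gives condition 3.

Finally, condition 3 implies condition 1 by Theorem \ref{criterion}, applied to the right-adjoint operator of $\al(\Gamma)$. $\blacksquare$

\section{Appendix A: Hyperbolic polynomials}

\begin{theor}\label{bronshtein} {\rm(Bronshtein \cite{bronshtein}; see also \cite{pr})}
Suppose that a monic polynomial has only real roots and its coefficients are smooth functions on a manifold. Then its roots, taken in increasing order, are locally Lipschitz.
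\end{theor}

\begin{theor}\label{garding} {\rm(G\aa rding \cite{garding})}
Let $\chi(t,x)$ be a homogeneous polynomial on $\RR\oplus\RR^n$, monic in $t$ of full degree, with only real roots for each $x$. Then the set of $x$ for which all roots are less than $1$ is convex. If all roots of $\chi(t,\xi)$ vanish, then $\chi(t,x+\xi)\equiv\chi(t,x)$.
\end{theor}

\section{Appendix B: Smooth functions of Nijenhuis operators}

For a matrix $R$ with real eigenvalues and $f\in C^\infty(\RR)$, the matrix $f(R)$ is defined in the usual way through the Jordan form. It depends only on the germ of $f$ at the spectrum, and $(fg)(R)=f(R)g(R)$. Analytic functions of Nijenhuis operators are treated in \cite{bkm}. We need the smooth version.

\begin{lemma}\label{calculus}
If a Nijenhuis operator $R$ has real eigenvalues and $f\in C^\infty(\RR)$, then $f(R)$ is a smooth Nijenhuis operator and \eqref{trace} holds.
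\end{lemma}
{\it Proof.} We work over a compact coordinate ball. We may then multiply $f$ by a fixed cut-off function equal to $1$ near all the eigenvalues, and write
$$
f(R)=\frac1{2\pi}\int\widehat f(s)\,e^{isR}\,\ddd s .
$$
Unitary triangularization shows that $\|e^{isR}\|\le C(1+|s|)^{n-1}$ uniformly on the ball. By Duhamel's formula, each coordinate derivative of $e^{isR}$ also grows at most polynomially in $s$.

So $f(R)$ is smooth, and its $C^1$ norm is bounded by a multiple of the $C^k$ norm of $f$ on a fixed interval, for some $k$. Approximate $f$ by polynomials in $C^{k+1}$ on this interval. The Nijenhuis condition and \eqref{trace} pass to the limit. $\blacksquare$

\end{document}
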